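\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Symmetry, degeneracy and coalescence in any dimension: which exceptional points can coexist}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We vary one off-diagonal entry of a real symmetric matrix of arbitrary dimension and determine exactly which degeneracies and which collections of isolated exceptional points, real or complex and of any orders, can occur together. The answer consists of two linear inequalities. One is the usual count of branch points; the other is an obstruction due to the Hermitian member of the family. Every allowed collection is realized by a matrix whose degeneracies come from a permutation symmetry. The same inequalities give the complete answer for open chains with one non-reciprocal bond and for $\mathcal{PT}$-symmetric networks with one pair of gain and loss sites.
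\end{abstract}

\section{Introduction}
\label{sec:intro}

The eigenvalues of a parameter-dependent matrix may meet in two ways. At a degeneracy, which is often due to symmetry \cite{H62}, the eigenvectors remain independent. At an exceptional point (EP) they merge and a Jordan block appears \cite{K95,H12}; its size is the order of the EP. Models with an EP of arbitrarily high order are known \cite{GGKN08,Z20}, and the EPs of chains with one pair of gain and loss sites have been studied in detail \cite{OSBL19,BJ23}. Fern\'andez \cite{F21} showed that a $3\times3$ matrix with a single variable entry displays both phenomena: it has a doublet due to the group $S_3$ at one value of the entry and an EP of order two at another.

A change in one entry is a perturbation of rank one. The Jordan forms that such a perturbation can produce at \emph{one} parameter value are classical \cite{T80,K92}. For the whole family, Ran and Wojtylak related the Jordan blocks to the critical points of a rational function \cite{RW21}. They also proved that a generic perturbation creates no triple eigenvalue outside the unperturbed spectrum, and creates double ones for at most $2n-2$ parameter values, where $n$ is the degree of the minimal polynomial \cite{RW12}. Eremenko, Gabrielov, Shapiro and Vainshtein \cite{EGSV06} proved that a real rational function of degree $n$ may have real critical points of any local degrees $\kappa_j\le n$ with $\sum(\kappa_j-1)=2n-2$. These results do not decide which EPs can coexist in a family that passes through a Hermitian matrix. We shall see that many collections allowed by such counts cannot.

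Our aim is to replace the single example of \cite{F21} by a necessary and sufficient condition valid for all dimensions, degeneracies and orders. We state it in section~\ref{sec:model}, and prove necessity in section~\ref{sec:coalescence} and sufficiency in section~\ref{sec:construction}. Section~\ref{sec:symmetry} deals with permutation and $\mathcal{PT}$ symmetry, section~\ref{sec:examples} gives extremal examples in closed form, and section~\ref{sec:conclusions} contains the conclusions.

\section{The model}
\label{sec:model}

Let $\mathbf A$ be a real symmetric $N\times N$ matrix with distinct eigenvalues (levels) $a_1<\dots<a_n$, multiplicities $m_1,\dots,m_n$ and spectral projectors $\mathbf P_1,\dots,\mathbf P_n$. We consider
\begin{equation}
\mathbf H(\beta)=\mathbf A+\tau\,\mathbf u\mathbf v^{t},\qquad \tau=\beta-1,
\label{eq:H}
\end{equation}
where $\mathbf u$ and $\mathbf v$ are two different columns of the identity matrix $\mathbf I$. We refer to such columns as sites. With $\mathbf R(z)=(z\mathbf I-\mathbf A)^{-1}$ and
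\begin{equation}
f(z)=\mathbf v^{t}\mathbf R(z)\mathbf u=\sum_{i=1}^n\frac{c_i}{z-a_i},\qquad c_i=\mathbf v^{t}\mathbf P_i\mathbf u,
\label{eq:f}
\end{equation}
the standard formulas for a perturbation of rank one read
\begin{align}
\det[z\mathbf I-\mathbf H(\beta)]&=[1-\tau f(z)]\det(z\mathbf I-\mathbf A),\label{eq:det}\\
[z\mathbf I-\mathbf H(\beta)]^{-1}&=\mathbf R(z)+\tau\,\frac{\mathbf R(z)\mathbf u\mathbf v^{t}\mathbf R(z)}{1-\tau f(z)}.\label{eq:res}
\end{align}

An \emph{EP of order $k\ge2$} is a pair of complex numbers $(\beta,E)$ such that the largest Jordan block of $\mathbf H(\beta)$ with eigenvalue $E$ has size $k$. We call it real if $E$ is real; we shall see that $\beta$ is then real too. The other EPs form conjugate pairs $(\beta,E)$, $(\bar\beta,\bar E)$.

By a \emph{model} we mean a family (\ref{eq:H}) whose spectrum depends on $\beta$, so that $f\not\equiv0$, and whose EPs are isolated, in the sense that $\mathbf H(\beta)$ is defective for only finitely many $\beta$. We denote by $d$ the least integer such that $\mathbf v^{t}\mathbf A^d\mathbf u\ne0$. Thus $d\ge1$, and $f$ has a zero of order $d+1$ at infinity. The case $d=1$ is that in which the varied entry of $\mathbf A$ is nonzero. The matrix of \cite{F21} has $n=2$, $(m_1,m_2)=(2,1)$ and $d=1$.

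\begin{theorem}\label{th:main}
Let $n\ge2$, $d\ge1$, $m_1,\dots,m_n\ge1$ and $k_1,\dots,k_s,l_1,\dots,l_r\ge2$ be integers, with $s,r\ge0$. There is a model with these values of $n$, $d$ and $m_i$ whose EPs include $s$ distinct real ones of orders $k_1,\dots,k_s$ and $r$ distinct non-real conjugate pairs of orders $l_1,\dots,l_r$ if and only if
\begin{align}
X&:=\sum_{j=1}^s(k_j-1)+2\sum_{j=1}^r(l_j-1)\le 2n-2-d,\label{eq:I}\\
Y&:=\sum_{j=1}^s(k_j-2)+\sum_{j=1}^r(l_j-1)\le n-1-d.\label{eq:II}
\end{align}
When these conditions hold, we may also place the real EPs with $k_j\ge3$ at any distinct values $\beta>1$, place the non-real pairs at any distinct conjugate pairs of non-real values of $\beta$, and require every degenerate level to split when $\beta$ leaves $1$.
\end{theorem}

We note two consequences. First, an $m$-fold level requires $N\ge m+n-1$, and the inequalities are weakest for $d=1$. Hence the least dimension in which an $m$-fold degeneracy coexists with a given collection of EPs is
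\begin{equation}
N_{\min}=m-1+\max\left\{\left\lceil\frac{X+3}{2}\right\rceil,\;Y+2\right\}.
\label{eq:Nmin}
\end{equation}
For one real EP of order $k$ this is $m+k-1$, and \cite{F21} is the case $m=k=2$.

Second, the largest possible number of real EPs of order $k$ in a model with $n$ levels is $2n-3$ for $k=2$ and
\begin{equation}
\left\lfloor\frac{n-2}{k-2}\right\rfloor\qquad\text{for }k\ge3.
\label{eq:max}
\end{equation}
For $n\gg k\gg1$ this is about half of what (\ref{eq:I}) alone allows. The difference already shows for $n=4$: real EPs of orders $4$ and $3$ satisfy (\ref{eq:I}), and each of them can occur, but they never occur in the same model.

\section{Coalescence}
\label{sec:coalescence}

Here we prove that (\ref{eq:I}) and (\ref{eq:II}) are necessary. Let $\kappa(z)$ be the local degree of $f$ at a point $z$ of the Riemann sphere, so that the critical points are those with $\kappa\ge2$. Let $\nu$ be the degree of $f$, which is the number of nonzero $c_i$.

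The size $k$ of the largest Jordan block at $E$ is the order of the pole of (\ref{eq:res}) at $z=E$. There is no EP at $\tau=0$. For $\tau\ne0$ we distinguish three cases, the first of which is contained in \cite{RW21}.
\begin{enumerate}
\item[(i)] $E$ is not a level of $\mathbf A$. The numerator in (\ref{eq:res}) is regular and nonzero at $E$. Hence there is an EP exactly when $\tau f(E)=1$ and $\kappa(E)\ge2$, and its order is $k=\kappa(E)$.
\item[(ii)] $E=a_i$ and $c_i\ne0$. The numerator has at most a double pole and the denominator has a simple pole, so there is no EP.
\item[(iii)] $E=a_i$ and $c_i=0$. The denominator is regular at $E$. If the numerator had a double pole, $\mathbf H(\beta)$ would be defective for all $\tau\ne0$, which is excluded. Therefore an EP requires $\tau f(E)=1$, and its order satisfies $k\le\kappa(E)+1$.
\end{enumerate}
In particular, $E$ determines $\beta=1+1/f(E)$. Different EPs thus have different energies, and a real $E$ gives a real $\beta$. At most $n-\nu$ EPs fall under case (iii), and they are all real.

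We now use the fact that the poles of $f$ are real and simple. Let $S$ be the number of distinct critical points on the circle $\widehat{\mathbb R}=\mathbb R\cup\{\infty\}$; we have $S\ge1$ because $\kappa(\infty)=d+1$. Let $\Lambda=\sum_{\operatorname{Im}z>0}[\kappa(z)-1]$. We claim that
\begin{equation}
S+\Lambda\ge\nu.
\label{eq:key}
\end{equation}

To prove this we cut the sphere along $f^{-1}(\widehat{\mathbb R})$, as in the theory of nets and gardens of real rational functions \cite{EG02,NSV02}. This set contains $\widehat{\mathbb R}$. Let $D_1,\dots,D_F$ be the components of its complement that lie in the upper half-plane. The function $f$ maps each $D_\alpha$ properly onto the upper or the lower half-plane, with some degree $\nu_\alpha$. The solutions of $f=i$ in the lower half-plane are the conjugates of the solutions of $f=-i$ in the upper one, so $\sum_\alpha\nu_\alpha=\nu$. A plane domain has Euler characteristic $\chi\le1$, and the Riemann--Hurwitz formula gives
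\begin{equation}
\Lambda=\sum_{\alpha=1}^F[\nu_\alpha-\chi(D_\alpha)]\ge\nu-F.
\end{equation}

It remains to show that $F\le S$. The critical points divide $\widehat{\mathbb R}$ into $S$ open arcs. Near a point of such an arc $f$ is one-to-one and real on the arc, so there $f^{-1}(\widehat{\mathbb R})$ reduces to the arc itself. Consequently exactly one $D_\alpha$ has that point on its boundary, and by connectedness it is the same $D_\alpha$ along the whole arc. On the other hand, $f$ is unbounded on every $D_\alpha$, whose boundary therefore contains a pole. Being real and simple, this pole lies on one of the open arcs. Thus every domain borders an arc and every arc borders only one domain. This gives $F\le S$ and proves (\ref{eq:key}).

The Riemann--Hurwitz formula on the whole sphere is $\sum(\kappa-1)+2\Lambda=2\nu-2$, where the sum runs over the $S$ critical points on $\widehat{\mathbb R}$. On subtracting (\ref{eq:key}) we obtain $\sum(\kappa-2)+\Lambda\le\nu-2$. We remove the term $z=\infty$ from both sums, indicate this by a prime, and find
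\begin{equation}
{\sum}'(\kappa-1)+2\Lambda=2\nu-2-d,\qquad
{\sum}'(\kappa-2)+\Lambda\le\nu-1-d.
\label{eq:sums}
\end{equation}
All the terms are non-negative. The EPs of case (i) contribute to $X$ and $Y$ exactly what their critical points contribute to (\ref{eq:sums}). Each EP of case (iii) contributes at most one unit more. Therefore
\[
X\le(2\nu-2-d)+(n-\nu)\le2n-2-d,\qquad Y\le(\nu-1-d)+(n-\nu)=n-1-d,
\]
which proves necessity.

The argument also shows that high-order EPs force the presence of ordinary ones. Suppose that no $c_i$ vanishes and that the finite zeros of $f$ are simple, so that the EPs correspond exactly to the finite critical points. If $t_k$ is the number of real EPs of order $k$, elimination of $\nu-\Lambda$ from (\ref{eq:sums}) gives
\begin{equation}
t_2\ge d+\sum_{k\ge4}(k-3)\,t_k.
\label{eq:ordinary}
\end{equation}

For EPs with real energy, (\ref{eq:I}) and (\ref{eq:II}) with $r=0$ remain necessary when $\mathbf A$ is complex Hermitian and $\beta$ is complex. Cases (i)--(iii) are unchanged. For a generic phase $\omega$ the real function $\sum_i\operatorname{Re}(\omega c_i)/(z-a_i)$ has the same $\nu$ and $d$ as $f$. It equals $\operatorname{Re}(\omega f)$ on the real axis, so its local degrees there are at least those of $f$, and we apply (\ref{eq:sums}) to it.

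\section{Construction}
\label{sec:construction}

We now assume (\ref{eq:I}) and (\ref{eq:II}). We first build the function $w=f(z)$ by the classical method of gluing the sheets of its inverse, and then build the matrix.

A sheet is a copy of the Riemann sphere of the variable $w$. We start with one sheet and add others by two operations.
\begin{enumerate}
\item[(a)] Cut an existing sheet along a bounded real interval that meets its earlier cuts at most at end points. Cut a new sheet along the same interval, and glue the upper bank of each cut to the lower bank of the other.
\item[(b)] Cut the first sheet along a simple polygonal arc that is symmetric about the real axis, joins two non-real conjugate points and avoids the earlier cuts. Cut $l-1$ new sheets along the same arc. Glue the $l$ sheets cyclically, the right bank of each to the left bank of the next.
\end{enumerate}
A sphere cut along an arc is a disc, and these operations join two or $l$ discs like the lunes of a sphere. Hence the surface remains a sphere, and its projection on the $w$ sphere is a branched covering. The local degree at each end of the cut increases by $1$ in (a) and by $l-1$ in (b), and is unchanged elsewhere.

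Conjugation of $w$ on all the sheets exchanges the banks in (a) and preserves them in (b). In both cases it respects the gluing, so it defines an involution of the surface, whose fixed points we call real. The ends of a cut (a) are real, while those of a cut (b) are exchanged. Every point of a sheet with $w\in\widehat{\mathbb R}$ that lies outside the cuts is real; this includes $w=\infty$.

We choose the cuts in three steps.

\emph{Step 1.} Let $k_1,\dots,k_h$ be the orders $k_j\ge3$, and let $\beta_j>1$ be their prescribed positions. Put $w_j=1/(\beta_j-1)$ and label them so that $0=w_0<w_1<\dots<w_h$. Apply (a) with the interval $[w_0,w_1]$, then with $[w_1,w_2]$ on the newest sheet, and so on up to $[w_{h-1},w_h]$. This gives real branch points $x_0,\dots,x_h$ over $w_0,\dots,w_h$, of degree $2$ at $x_0$ and $x_h$ and of degree $3$ at the others. If $h=0$, use the single interval $[0,1]$ and let $x_0$ be its end over $0$.

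The degree at $x_j$ can be raised by one as follows. On the sheet last attached at $x_j$ only one cut ends at $w_j$, so we may apply (a) to a short interval on the other side of $w_j$. For $j\ge1$ we keep this interval inside $(0,\infty)$. We repeat until the degree is $d+1$ at $x_0$ and $k_j$ at $x_j$. Every operation in this step, except the first, raises the degree of one branch point by one and creates one new real branch point of degree $2$. It thus increases the sum of $\kappa-2$ over the branch points by one. The number of sheets is therefore $2+(d-1)+\sum_j(k_j-2)$.

\emph{Step 2.} Apply (b) once for each $l_j$, with ends at the prescribed non-real values of $1/(\beta-1)$. We take the arcs disjoint and crossing the real axis to the right of all the previous cuts. For instance, their upper halves may be parallel segments in a generic, nearly horizontal direction. There are now $d+1+Y$ sheets, and by (\ref{eq:II}) this number does not exceed $n$.

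\emph{Step 3.} Apply (a) to disjoint intervals still further to the right on the first sheet, until there are $n$ sheets.

The projection gives the surface a complex structure, for which the involution is antiholomorphic. A compact Riemann surface of genus zero is the Riemann sphere \cite{F81}, and an antiholomorphic involution of the sphere with a fixed point is $z\mapsto\bar z$ in a suitable coordinate. We choose this coordinate so that $x_0$ is $z=\infty$. The projection is then a real rational function $f$ of degree $n$. It has one real simple pole from each sheet and a zero of order $d+1$ at infinity. Hence
\begin{equation}
f(z)=\sum_{i=1}^n\frac{c_i}{z-a_i},\qquad a_1<\dots<a_n,\quad c_i\in\mathbb R\setminus\{0\},\quad\sum_{i=1}^n c_i=0.
\label{eq:fbuilt}
\end{equation}

Its finite critical points all have nonzero critical values. They are the real points of degrees $k_1,\dots,k_h$, the conjugate pairs of degrees $l_1,\dots,l_r$, and a number $\sigma$ of real points of degree $2$. By the Riemann--Hurwitz formula
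\[
\sigma+\sum_{j=1}^h(k_j-1)+2\sum_{j=1}^r(l_j-1)=2n-2-d.
\]
Condition (\ref{eq:I}) says precisely that $\sigma\ge s-h$, so there are enough real points of degree $2$.

Replacing $f(z)$ by $f(\lambda z)$ with $\lambda>0$ divides the residues by $\lambda$ and preserves the critical values. We may therefore suppose that $\sum_i|c_i|=1$. Take a diagonal matrix in which $a_i$ appears $m_i$ times, choose a real unit eigenvector $\mathbf y_i$ for each $a_i$, and put
\begin{equation}
\mathbf u=\sum_i\sqrt{|c_i|}\,\mathbf y_i,\qquad
\mathbf v=\sum_i\operatorname{sgn}(c_i)\sqrt{|c_i|}\,\mathbf y_i .
\end{equation}
These two vectors are orthonormal. In a real orthonormal basis that contains them we obtain a family (\ref{eq:H}) whose function (\ref{eq:f}) is (\ref{eq:fbuilt}). By cases (i) and (ii) of section~\ref{sec:coalescence}, it has finitely many EPs, and they include the required ones at the required values of $\beta$. By (\ref{eq:det}), one eigenvalue leaves each level as $a_i+c_i\tau+O(\tau^2)$ while the other $m_i-1$ stay fixed, so every degenerate level splits. This completes the proof of Theorem~\ref{th:main}.

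\section{Symmetry}
\label{sec:symmetry}

The freedom in the multiplicities allows any finite symmetry group. Given $n$ real orthogonal irreducible representations of the group, we take their dimensions as the $m_i$ and let the group act on each eigenspace through the corresponding representation. The symmetry in \cite{F21} is more concrete, since it permutes the sites. We can keep this feature without increasing $n$.

\begin{theorem}\label{th:perm}
Assume (\ref{eq:I}) and (\ref{eq:II}), and let $q\ge2$. The given EPs occur in a model with the given $n$ and $d$ in which $\mathbf A$ is invariant under a group $S_q$ of permutations of the sites. Each eigenspace carries either the trivial representation or the standard irreducible representation of dimension $q-1$, and both kinds occur.
\end{theorem}

We use Jacobi matrices, that is, real symmetric tridiagonal matrices with positive off-diagonal entries. Any function $g(z)=\sum_i p_i/(z-a_i)$ with distinct real poles, $p_i>0$ and $\sum p_i=1$ is the $(1,1)$ entry of $(z\mathbf I-\mathbf J)^{-1}$ for a Jacobi matrix $\mathbf J$ with eigenvalues $a_i$. Indeed, $\mathbf J$ is the matrix of $\mathbf D=\operatorname{diag}(a_i)$ in the basis obtained by orthonormalizing $\mathbf y,\mathbf D\mathbf y,\mathbf D^2\mathbf y,\dots$, where $y_i=\sqrt{p_i}$.

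Rescale (\ref{eq:fbuilt}) so that $\sum|c_i|=2/q$. Separating the positive and negative residues gives $f=(g_+-g_-)/q$, with $g_\pm$ of the kind just described. Let $\mathbf J_\pm$ be their Jacobi matrices, of sizes $n_\pm\ge1$. We may suppose that $n_+\ge n_-$, because replacing $f(z)$ by $f(-z)$ reverses the signs of the residues.

Take $n_-$ layers of $q$ sites each and $n_+-n_-$ single sites. Let $S_q$ permute all the layers in the same way and fix the single sites. The normalized sums over the layers, followed by the single sites, form a basis of the invariant vectors. Hence $\mathbb R^N=\mathbb R^{n_+}\oplus(\mathbb R^{n_-}\otimes V)$, where $V\subset\mathbb R^q$ is the standard representation, formed by the vectors with zero sum. The matrix
\begin{equation}
\mathbf A=\mathbf J_+\oplus(\mathbf J_-\otimes\mathbf I_V)
\label{eq:layers}
\end{equation}
commutes with $S_q$. Its eigenspaces are as stated, since $\mathbf J_+$ and $\mathbf J_-$ have no common eigenvalue. Let $\mathbf u$ and $\mathbf v$ be two sites of the first layer. The projectors of $\mathbb R^q$ on the constant vectors and on $V$ have off-diagonal entries $1/q$ and $-1/q$, respectively. Therefore $\mathbf v^{t}\mathbf R\mathbf u=(g_+-g_-)/q=f$, which proves Theorem~\ref{th:perm}. For $q=3$ the model is a stack of triangles with a tail on its axis. Its degenerate levels are doublets, and only the identity of $S_3$ survives when $\beta\ne1$.

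We turn to a different kind of symmetry. Let the real symmetric matrix $\mathbf A$ be invariant under a permutation of order two (parity) that exchanges the sites $\mathbf u$ and $\mathbf v$. Balanced gain and loss on these sites give the $\mathcal{PT}$-symmetric family
\begin{equation}
\mathbf K(\gamma)=\mathbf A+i\gamma\,(\mathbf u\mathbf u^{t}-\mathbf v\mathbf v^{t}).
\label{eq:PT}
\end{equation}
For this family $n$ denotes the number of distinct even levels of $\mathbf A$ plus the number of distinct odd levels. The EPs $(\gamma,E)$ and $(-\gamma,E)$ are related by parity and we count them as one.

\begin{theorem}\label{th:PT}
For a collection of real EPs of orders $k_j$ and non-real pairs of orders $l_j$, the following statements are equivalent:
\begin{enumerate}
\item[1.] inequalities (\ref{eq:I}) and (\ref{eq:II}) hold with $d=1$;
\item[2.] the collection occurs in an open chain with one non-reciprocal bond, that is, when one nonzero off-diagonal entry of some $n\times n$ Jacobi matrix is varied;
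\item[3.] the collection occurs in some family (\ref{eq:PT}) with the given $n$.
\end{enumerate}
In the last case the EPs with real energy may be taken at real $\gamma$.
\end{theorem}

Given two Jacobi matrices $\mathbf J_1$ and $\mathbf J_2$ with functions $g_1$ and $g_2$, join their first sites by a bond with entries $1$ and $\beta$. After reversing the order of the sites of $\mathbf J_1$ we obtain a tridiagonal matrix $\mathbf T(\beta)$, and
\begin{equation}
\det[z\mathbf I-\mathbf T(\beta)]=[1-\beta g_1(z)g_2(z)]\det(z\mathbf I-\mathbf J_1)\det(z\mathbf I-\mathbf J_2).
\label{eq:chain}
\end{equation}
One of its off-diagonals has no zero entry, so each eigenvalue has a single Jordan block.

A Jacobi matrix has simple eigenvalues, and when one entry is varied they remain simple except at finitely many values of that entry. The chains of statement 2 are therefore models with $n$ levels and $d=1$, and 2 implies 1 by Theorem~\ref{th:main}.

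To see that 3 implies 1, put $\mathbf x_\pm=(\mathbf u\pm\mathbf v)/\sqrt2$. The perturbation in (\ref{eq:PT}) equals $i\gamma(\mathbf x_+\mathbf x_-^{t}+\mathbf x_-\mathbf x_+^{t})$. The subspaces spanned by the vectors $\mathbf A^j\mathbf x_+$ and by the vectors $\mathbf A^j\mathbf x_-$ have opposite parity and total dimension at most $n$. On them $\mathbf A$ acts by two Jacobi matrices with first basis vectors $\mathbf x_\pm$. On the orthogonal complement $\mathbf K$ coincides with $\mathbf A$ and is diagonalizable. On the sum of the two subspaces $\mathbf K$ is a chain with bond entries $i\gamma$ and $i\gamma$, which for $\gamma\ne0$ is diagonally similar to $\mathbf T(-\gamma^2)$. Since $\mathbf K(0)$ has no EP, the inequalities follow from those for chains.

Conversely, assume 1 and take the function $f$ of section~\ref{sec:construction}. Since $d=1$, no cut meets the negative half-axis and only the first cut touches $w=0$. Thus the $n-2$ finite zeros of $f$ are real and simple, and the set where $f<0$ consists of $n$ disjoint real intervals, each joining a zero to a pole. Two of them end at the double zero $z=\infty$; they are $(-\infty,a_1)$ and $(a_n,\infty)$. Each of the others joins a pole $a_i$, $1<i<n$, to a finite zero $b_i$. The closures in $\mathbb R$ of all these intervals are disjoint, because their finite ends are simple zeros or poles. Rescale $z$ so that $f\sim-z^{-2}$ at infinity. Then $f=-g_1g_2$, where
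\begin{equation}
g_1=\frac1{z-a_1}\prod_{b_i<a_i}\frac{z-b_i}{z-a_i},\qquad
g_2=\frac1{z-a_n}\prod_{b_i>a_i}\frac{z-b_i}{z-a_i}.
\end{equation}
In each of these functions the zeros and poles interlace, so the residues are positive and add up to $1$. Let $\mathbf J_1$ and $\mathbf J_2$ be their Jacobi matrices. By (\ref{eq:chain}), every finite critical point $E$ of $f$ gives an EP of $\mathbf T(\beta)$ of order $\kappa(E)$ at $\beta=-1/f(E)$. This proves 2.

Finally, insert the same two matrices in (\ref{eq:layers}) with $q=2$, the larger one as $\mathbf J_+$. The corresponding $\mathbf K(\gamma)$ is similar to $\mathbf T(-\gamma^2)$ for $\gamma\ne0$, so its EPs lie at $\gamma^2=1/f(E)$. By construction $f(E)>0$ at every finite real critical point, and there $\gamma$ is real. This proves 3 and completes the proof of Theorem~\ref{th:PT}.

\section{Examples}
\label{sec:examples}

For $q=3$, $\mathbf J_+=(2)$ and $\mathbf J_-=(-1)$, equation (\ref{eq:layers}) gives the matrix of \cite{F21}. Here $f=1/[(z-2)(z+1)]$ has the single finite critical point $E=1/2$, and we recover the EP at $\beta=1+1/f(1/2)=-5/4$.

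According to (\ref{eq:Nmin}), a doublet and a real EP of order three require $N\ge4$. A matrix that attains this bound is
\begin{equation}
\mathbf H(\beta)=\begin{pmatrix}
0&1&1&1/3\\ 1&0&1&1/3\\ \beta&1&0&1/3\\ 1/3&1/3&1/3&0
\end{pmatrix},
\end{equation}
with characteristic polynomial
\begin{equation}
(z+1)\left[\left(z-\tfrac13\right)^3-\left(\beta+\tfrac53\right)\left(z+\tfrac19\right)\right].
\end{equation}
At $\beta=1$ it is invariant under $S_3$, and has the doublet $-1$ and the singlets $1\pm2/\sqrt3$. The bracket equals $(z-\frac13)^3$ at $\beta=-5/3$ and $(z+\frac13)^2(z-\frac53)$ at $\beta=-1/3$. By case (i) of section~\ref{sec:coalescence}, these are EPs of orders three and two. Equality holds in (\ref{eq:I}), (\ref{eq:II}) and (\ref{eq:ordinary}).

The harmonic oscillator supplies an extremal example for every $n$. Let $\psi$ be its eigenfunction with $n-2$ nodes $\xi_j$, so that $\psi''=(x^2-\rho^2)\psi$ with $\rho=\sqrt{2n-3}$. The Newton map of $\psi$ is an odd rational function, and
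\begin{equation}
G(x)=x-\frac{\psi(x)}{\psi'(x)},\qquad G'(x)=(x^2-\rho^2)\frac{\psi(x)^2}{\psi'(x)^2}.
\end{equation}
By Rolle's theorem the $n-1$ zeros of $\psi'$ are real and simple. Together with $x=\infty$ they are the poles of $G$, all simple. For $x>\rho$ the product $\psi\psi'$ increases strictly to zero, so it is negative for $x\ge\rho$. Hence $|\xi_j|<\rho<G(\rho)$. The function
\begin{equation}
f(z)=G(\rho)-G\left(\rho-\frac1z\right)
\end{equation}
thus has $n$ real simple poles and a double zero at infinity, and is of the form (\ref{eq:fbuilt}). Its finite critical points come from the nodes, with degree three, and from the turning point $-\rho$, with degree two. The model (\ref{eq:layers}) built from it has $n-2$ EPs of order three and one of order two, located respectively at
\begin{equation}
\beta=1+\frac1{G(\rho)-\xi_j},\qquad \beta=1+\frac1{2G(\rho)}.
\end{equation}
It attains (\ref{eq:max}) for $k=3$ and gives equality in both (\ref{eq:I}) and (\ref{eq:II}).

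\section{Conclusions}
\label{sec:conclusions}

Inequalities (\ref{eq:I}) and (\ref{eq:II}) decide which degeneracies and isolated EPs can be obtained together by varying one off-diagonal entry of a real symmetric matrix. The first is a form of the known count of branch points. To our knowledge the second inequality, and the fact that there is no further obstruction, are new. The degeneracies matter only through the number of distinct levels. The same collections of EPs are available with a permutation symmetry and, for $d=1$, in an open chain or with one $\mathcal{PT}$-symmetric pair of sites. The matrix of \cite{F21} is the smallest model with both a degeneracy and an EP.

Our theorems prescribe the multiplicities of the levels, whereas the values of the levels come out of the construction. We have not addressed the problem with prescribed values, nor general perturbations of higher rank.

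\end{document}
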